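\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\let\eps=\varepsilon
\let\vphi=\varphi
\let\rho=\varrho
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\ram}{\rightarrow(F)_2^e}
\newcommand{\nram}{\nrightarrow(F)_2^e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Sharp Ramsey thresholds for nearly bipartite graphs]
{A short proof of the sharp threshold for Ramsey properties of
nearly bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a strictly balanced, nearly bipartite graph, for example a cycle.
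Schacht and Schulenburg proved that the property that every two-colouring of
the edges of $G(n,p)$ contains a monochromatic copy of $F$ has a sharp
threshold. We give a short proof of their theorem.

As in earlier work, we start from Friedgut's criterion and the
R\"odl--Ruci\'nski theorem. The rest of the argument uses only Janson's
inequality and elementary counting. It needs neither hypergraph containers
nor a regularity lemma.
\end{abstract}

\maketitle

\section{Introduction}

Many theorems of Ramsey theory remain true when the underlying complete
structure is thinned out at random, and one would like to know exactly how
much thinning they tolerate. For graphs $G$ and $F$ we write $G\ram$ if every
red/blue colouring of the edges of~$G$ contains a monochromatic copy of~$F$.
R\"odl and Ruci\'nski~\cite{RR93,RR95} located, up to a constant factor, the
edge probability at which the binomial random graph $G(n,p)$ acquires this
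property. The threshold is \emph{sharp} if there is a function
$\hat p=\hat p(n)$ such that, for every $\eps>0$, the property fails
asymptotically almost surely (a.a.s.) for $p\le(1-\eps)\hat p$ and holds
a.a.s.\ for $p\ge(1+\eps)\hat p$.

The usual route to sharpness is Friedgut's criterion~\cite{Fr99}. Roughly
speaking, it says that if a threshold is not sharp, then planting one small
graph is more effective than slightly increasing~$p$. Friedgut and
Krivelevich~\cite{FK00} applied it to vertex colourings and to trees.
Friedgut, R\"odl, Ruci\'nski, and Tetali~\cite{FRRT06} proved sharpness for
$F=K_3$ by means of a regularity lemma designed for the purpose. Friedgut,
H\`an, Person, and Schacht~\cite{FHPS16} used the container
method~\cite{BMS15,ST15} to treat van der Waerden's theorem. Building on this,
Schacht and Schulenburg~\cite{SS18} settled the case of cycles.

\begin{theorem}[Schacht \& Schulenburg]\label{thm:cycle}
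For every $k\ge3$ the property $G(n,p)\rightarrow(C_k)_2^e$ has a sharp
threshold, which is of order $n^{-(k-2)/(k-1)}$.
\end{theorem}

Their main theorem is more general. For a graph $J$ with at least one edge
put $d_2(J)=\frac{e(J)-1}{v(J)-2}$ if $v(J)\ge3$, and put $d_2(K_2)=1$. Let
$m_2(F)$ be the maximum of $d_2(J)$ over the subgraphs $J\subseteq F$ with at
least one edge. The graph $F$ is \emph{strictly balanced} if this maximum is
attained only by $J=F$. It is \emph{nearly bipartite} if $e(F)\ge2$ and the
removal of some edge leaves a bipartite graph. Cycles have both properties.

\begin{theorem}[Schacht \& Schulenburg]\label{thm:main}
Let $F$ be strictly balanced and nearly bipartite. There are constants
$c_1>c_0>0$ and a function $c(n)$ with $c_0<c(n)<c_1$ such that for every
$\eps>0$
\[
\lim_{n\to\infty}\PP\big(G(n,p)\ram\big)=
\begin{cases}
0,&\text{if } p\le(1-\eps)c(n)n^{-1/m_2(F)},\\
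1,&\text{if } p\ge(1+\eps)c(n)n^{-1/m_2(F)}.
\end{cases}
\]
\end{theorem}

Friedgut, Kuperwasser, Samotij, and Schacht~\cite{FKSS} later extended
Theorem~\ref{thm:main} to any number of colours and to a class of graphs that
includes all cliques. Their proof also rests on containers.

We give a short proof of Theorem~\ref{thm:main}. Its frame is that
of~\cite{FRRT06,FHPS16,SS18}. Friedgut's criterion supplies a graph~$Z$ that
becomes Ramsey when a fixed graph is planted at a random position, and the
task is to show that a few random edges have the same effect. In~\cite{SS18}
this is done in two steps. First, the colourings of $Z$ are grouped into few
classes, each of which is constant on a large \emph{core}. This uses the
container theorem and lengthy codegree estimates. Second, each core is shown
to be unlikely to survive the addition of the random edges. This uses the
sparse regularity lemma and the sparse counting lemma~\cite{CGSS14}. We
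replace both steps.

\begin{itemize}[leftmargin=2em]
\item Instead of edges of $Z$ whose colour is known, we consider pairs of
vertices at which a colour is forbidden, and we allow a small proportion of
exceptions. One averaging argument then takes the place of the containers
(Lemma~\ref{lem:cover}). The exceptions are handled by a binomial tail bound
that is strong enough for a union bound over \emph{all} colourings of~$Z$.
\item We find the contradiction entirely within the new random edges, by
following the forced colours one step further (Lemma~\ref{lem:both}).
Subgraphs then have to be counted only in a dense graph, where convexity
suffices.
\end{itemize}

Section~\ref{sec:tools} collects the three known results we use and states
the two lemmas. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:main}, and the lemmas are proved in
Sections~\ref{sec:cover} and~\ref{sec:both}.

\section{Main tools and outline of the proof}\label{sec:tools}

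From now on $F$ is a fixed strictly balanced, nearly bipartite graph. It has
no isolated vertices. Since $K_2$ is a proper subgraph of $F$, we have
$m_2(F)>1$, and in particular $F$ contains a cycle. We set
\[
\rho=n^{-1/m_2(F)}\qquad\text{and}\qquad M=\rho n^2,
\]
so that $M/n\to\infty$. For every graph $J$ we have
\begin{equation}\label{eq:g}
n^{v(J)}\rho^{e(J)}=Mn^{g(J)},\qquad\text{where}\quad
g(J)=v(J)-2-\frac{e(J)-1}{m_2(F)}.
\end{equation}
By strict balancedness $g(F)=0$, and every $J\subsetneq F$ with $e(J)\ge1$
satisfies $g(J)\ge0$, with strict inequality if $e(J)\ge2$.

Subgraphs of $K_n$ are identified with their edge sets. A \emph{colouring} is
a red/blue colouring of edges, and it is \emph{$F$-free} if it has no
monochromatic copy of $F$. For a graph $B$ let $\Psi_{B,n}$ be the set of all
\emph{embeddings} of $B$, that is, injections $h\colon V(B)\to[n]$.

The order of the threshold is given by the following special case of the main
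results of~\cite{RR93,RR95}.

\begin{theorem}[R\"odl \& Ruci\'nski]\label{thm:RR}
There are constants $c_1>c_0>0$ such that $\PP(G(n,p)\ram)$ tends to $0$ if
$p\le c_0\rho$ and tends to $1$ if $p\ge c_1\rho$.\qed
\end{theorem}

\subsection{Friedgut's criterion}
We use the criterion in the form of~\cite[Theorem~1.2]{Fr99}. A property of
graphs is \emph{monotone} if it is preserved under isomorphisms and under the
addition of edges.

\begin{theorem}[Friedgut]\label{thm:Fr}
For all $\alpha,\zeta\in(0,1)$ and $L>0$ there are $k_0$ and $\tau\in(0,1)$
with the following property. Let $\cA$ be a monotone property of graphs on
$[n]$, and let $\mu(p)=\PP(G(n,p)\in\cA)$. If $\alpha<\mu(p)<1-\alpha$ and
$p\mu'(p)\le L$, then there is a graph $B$ with at most $k_0$ vertices such
that
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:F1} $e(J)/v(J)\le e(B)/v(B)$ for every nonempty $J\subseteq B$,
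\item\label{it:F2} the expected number of copies of $B$ in $G(n,p)$ is at
least $\tau$, and
\item\label{it:F3} $\PP(G(n,p)\cup h(B)\in\cA)\ge1-\zeta$ for every
$h\in\Psi_{B,n}$.\qed
\end{enumerate}
\end{theorem}

\subsection{Janson's inequality}
For a graph $H$ with at least one edge let
\[
\Phi_H(n,q)=\min\big\{n^{v(J)}q^{e(J)}\colon J\subseteq H,\ e(J)\ge1\big\}.
\]

\begin{theorem}[Janson]\label{thm:Ja}
For every such $H$ and every $\xi>0$ there is $\gamma>0$ with the following
property. If $\cH$ is a family of at least $\xi n^{v(H)}$ copies of $H$ in
$K_n$, then $G(n,q)$ contains no member of $\cH$ with probability at most
$\exp(-\gamma\Phi_H(n,q))$.
\end{theorem}

Indeed, \cite[Theorem~2.18(ii)]{JLR00} bounds this probability by
$\exp(-\lambda^2/\Delta)$. Here $\lambda=|\cH|q^{e(H)}$, and $\Delta$ is the
sum of $q^{e(H_1\cup H_2)}$ over all ordered pairs of members of $\cH$,
possibly equal, that share an edge. Sorting the pairs by their intersection
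gives $\Delta=O\big(n^{2v(H)}q^{2e(H)}/\Phi_H(n,q)\big)$.

\subsection{Main lemmas}
The first lemma is deterministic and does not involve $F$. It says that if
graphs $U_1,\dots,U_\ell$ jointly avoid a dense set of embeddings, then one of
them almost misses a dense graph from a short list.

\begin{lemma}\label{lem:cover}
Let $B$ be a graph with edges $b_1,\dots,b_\ell$, where $\ell\ge1$. Let
$\beta_1,\eta_1,\dots,\eta_\ell>0$ and put $\beta_{j+1}=\beta_j\eta_j/2$ for
$j\in[\ell]$. For every $\Xi\subseteq\Psi_{B,n}$ with
$|\Xi|\ge4\beta_1n^{v(B)}$ there is a family $\cX$ of at most
$\ell n^{v(B)}4^n$ subgraphs of $K_n$ with the following property.

If $U_1,\dots,U_\ell\subseteq K_n$ and for every $h\in\Xi$ there is an $i$ with
$h(b_i)\notin U_i$, then there are $j\in[\ell]$ and $X\in\cX$ with
\[
e(X)\ge\beta_jn^2\qquad\text{and}\qquad e(X\cap U_j)\le\eta_jn^2.
\]
\end{lemma}

Note that the error $\eta_j$ may be chosen arbitrarily small in terms of the
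density~$\beta_j$. The second lemma says that an $F$-free colouring of a
random graph cannot be nearly monochromatic on a prescribed dense graph.

\begin{lemma}\label{lem:both}
For all $\beta,\kappa>0$ there is $\delta>0$ such that the following holds for
all sufficiently large $n$ and every $X\subseteq K_n$ with
$e(X)\ge\beta n^2$. With probability at least $1-\exp(-\delta M)$, every
$F$-free colouring of $W=G(n,\kappa\rho)$ uses each of the two colours on more
than $\delta M$ edges of $W\cap X$.
\end{lemma}

\subsection{Colourings and boosters}
Let $Z\subseteq K_n$. An embedding $h\in\Psi_{B,n}$ is \emph{clean} for~$Z$ if
$h(B)$ and $Z$ are edge-disjoint and every copy of $F$ in $Z\cup h(B)$ has
either at most one or all of its edges in $h(B)$. It is a \emph{booster} for
$Z$ if it is clean and $Z\cup h(B)\ram$. The following first moment estimate
appears in a stronger form in~\cite[Section~4.1]{SS18}.

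\begin{fact}\label{fact:clean}
Let $B$ be fixed and $p=O(\rho)$. Each $h\in\Psi_{B,n}$ is clean for
$Z=G(n,p)$ with probability $1-o(1)$.
\end{fact}

\begin{proof}
The graphs $h(B)$ and $Z$ share an edge with probability at most
$e(B)p=o(1)$. Otherwise $h$ can fail to be clean only because of a copy of
$F$ whose edges in $h(B)$ form some $J\subsetneq F$ with $e(J)\ge2$, and whose
other edges lie in $Z$. By~\eqref{eq:g}, the expected number of such copies
for a given $J$ is
\[
O\big(n^{v(F)-v(J)}\rho^{e(F)-e(J)}\big)=O\big(n^{-g(J)}\big)=o(1).\qedhere
\]
\end{proof}

Let $\vphi$ be an $F$-free colouring of $Z$ and let $\chi$ be a colour. We say
that $\chi$ is \emph{forbidden} at $f\in E(K_n)$ if $f$ lies in a copy of $F$
all of whose other edges belong to $Z$ and have colour $\chi$ under $\vphi$.
Let $U_\vphi^\chi\subseteq K_n$ consist of the pairs at which $\chi$ is not
forbidden.

\begin{fact}\label{fact:allowed}
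Let $\vphi$ be an $F$-free colouring of $Z$.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{it:a} In any extension of $\vphi$ to an $F$-free colouring of a
larger subgraph of $K_n$, all edges of colour $\chi$ lie in $U_\vphi^\chi$.
\item\label{it:b} If $\sigma$ is an $F$-free colouring of $B$ and $h$ is a
booster for $Z$, then $h(b)\notin U_\vphi^{\sigma(b)}$ for some $b\in E(B)$.
\end{enumerate}
\end{fact}

\begin{proof}
Part~\ref{it:a} is immediate. For~\ref{it:b}, colour $Z$ by $\vphi$ and give
each edge $h(b)$ the colour~$\sigma(b)$. This creates a monochromatic copy of
$F$, which lies neither in $Z$ nor in $h(B)$. As $h$ is clean, the copy has
exactly one edge $h(b)$ in $h(B)$. Hence $\sigma(b)$ is forbidden at $h(b)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Suppose that $Z$ has many boosters, and let $W$ be a random graph added
to~$Z$. By Fact~\ref{fact:allowed} and Lemma~\ref{lem:cover}, every $F$-free
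colouring $\vphi$ of $Z$ forbids one colour almost everywhere on one of
$2^{O(n)}$ dense graphs $X$. By Lemma~\ref{lem:both}, that colour must still
be used on many edges of $W\cap X$. So $\vphi$ can be extended only if $W$
contains far more of the exceptional pairs than expected.

We therefore need two union bounds. The failure probability in
Lemma~\ref{lem:both} has a small constant in the exponent, but it is summed
over only $2^{O(n)}$ graphs. The number of colourings is $2^{O(M)}$, but for
these we need only an upper tail estimate, and there we can make the constant
in the exponent as large as we like.

\begin{proposition}\label{prop:sprinkle}
Let $C,\kappa>0$ and let $B$ be a graph with $e(B)\ge1$ and $B\nram$. Suppose
that $Z\subseteq K_n$ has at most $CM$ edges and that at least half of the
embeddings in $\Psi_{B,n}$ are boosters for $Z$. Then
\[
\PP\big(Z\cup G(n,\kappa\rho)\ram\big)=1-o(1),
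\]
where the error term does not depend on $Z$.
\end{proposition}

\begin{proof}
Let $b_1,\dots,b_\ell$ be the edges of $B$, and fix an $F$-free colouring
$\sigma$ of $B$. Put $\beta_1=1/12$. For $j=1,\dots,\ell$ in turn, let
$\delta_j$ be given by Lemma~\ref{lem:both} for $\beta_j$ and $\kappa$, and set
\begin{equation}\label{eq:eta}
\eta_j=\frac{\delta_j}{3\kappa}\,4^{-C/\delta_j}
\qquad\text{and}\qquad
\beta_{j+1}=\frac{\beta_j\eta_j}{2}.
\end{equation}
For large $n$ the set $\Xi$ of boosters has at least
$n^{v(B)}/3=4\beta_1n^{v(B)}$ elements, so Lemma~\ref{lem:cover} provides a
family $\cX$.

Let $\vphi$ be an $F$-free colouring of $Z$. By
Fact~\ref{fact:allowed}\ref{it:b}, the graphs $U_i=U_\vphi^{\sigma(b_i)}$
satisfy the hypothesis in Lemma~\ref{lem:cover}. Hence we can fix
$j=j(\vphi)\in[\ell]$ and $X_\vphi\in\cX$ such that
\[
e(X_\vphi)\ge\beta_jn^2\qquad\text{and}\qquad e(D_\vphi)\le\eta_jn^2,
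\qquad\text{where } D_\vphi=X_\vphi\cap U_\vphi^{\sigma(b_j)}.
\]
Only now do we reveal $W=G(n,\kappa\rho)$. We claim that a.a.s.\ both of the
following hold.
\begin{enumerate}[label=\upshape(W\arabic*)]
\item\label{it:W1} For all $j\in[\ell]$ and all $X\in\cX$ with
$e(X)\ge\beta_jn^2$, every $F$-free colouring of $W$ uses each colour on more
than $\delta_jM$ edges of $W\cap X$.
\item\label{it:W2} For every $F$-free colouring $\vphi$ of $Z$ we have
$e(W\cap D_\vphi)<\delta_{j(\vphi)}M$.
\end{enumerate}
By Lemma~\ref{lem:both}, property~\ref{it:W1} fails with probability at most
\[
\ell n^{v(B)}4^n\sum_{j=1}^{\ell}\exp(-\delta_jM),
\]
which is $o(1)$ because $M/n\to\infty$. For~\ref{it:W2}, fix $\vphi$ and write
$j=j(\vphi)$ and $t=\lceil\delta_jM\rceil$. By~\eqref{eq:eta},
\[
\PP\big(e(W\cap D_\vphi)\ge t\big)
\le\binom{e(D_\vphi)}{t}(\kappa\rho)^t
\le\Big(\frac{3\kappa\eta_jM}{t}\Big)^{t}
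\le4^{-Ct/\delta_j}\le4^{-CM}.
\]
Since $Z$ has at most $2^{CM}$ colourings, \ref{it:W2} fails with probability
at most $2^{-CM}=o(1)$.

Finally, assume~\ref{it:W1} and~\ref{it:W2}, and suppose that $Z\cup W$ has an
$F$-free colouring. Let $\vphi$ be its restriction to $Z$ and let
$j=j(\vphi)$. By~\ref{it:W1}, more than $\delta_jM$ edges of $W\cap X_\vphi$
have colour $\sigma(b_j)$. By Fact~\ref{fact:allowed}\ref{it:a} they all lie in
$D_\vphi$, which contradicts~\ref{it:W2}.
\end{proof}

What remains is the standard application of Friedgut's criterion
(cf.~\cite[Section~2]{FRRT06}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu_n(p)=\PP(G(n,p)\ram)$. This is a nondecreasing polynomial on $[0,1]$.
By Theorem~\ref{thm:RR}, for all large $n$ there is
$\hat p\in(c_0\rho,c_1\rho)$ with $\mu_n(\hat p)=1/2$. We set
$c(n)=\hat p/\rho$, and we choose $c(n)\in(c_0,c_1)$ arbitrarily for the
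remaining $n$.

Suppose that the conclusion fails for some $\eps$, which we may take to be
less than~$1$. Then there is $\alpha\in(0,1/2)$ such that, for infinitely many
$n$, we have $\alpha<\mu_n<1-\alpha$ throughout one of the intervals
$[(1-\eps)\hat p,\hat p]$ and $[\hat p,(1+\eps)\hat p]$. By the mean value
theorem, the left half of this interval contains a point $p$ with
$\mu_n'(p)\le2/(\eps\hat p)$. Putting $\kappa=\eps c_0/2$, we obtain
\begin{equation}\label{eq:coarse}
p\le2c_1\rho,\qquad p\mu_n'(p)\le4/\eps,\qquad\text{and}\qquad
\alpha<\mu_n(p)\le\mu_n(p+\kappa\rho)<1-\alpha.
\end{equation}
Apply Theorem~\ref{thm:Fr} with $\zeta=\alpha/4$ and $L=4/\eps$. Passing to a
subsequence, we may assume that the graph $B$ is the same for all $n$ under
consideration. By~\ref{it:F3} and~\eqref{eq:coarse} it has at least one edge.

We check that $B\nram$. By~\ref{it:F1} and~\ref{it:F2}, every nonempty
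$J\subseteq B$ satisfies
\[
n^{v(J)}p^{e(J)}\ge\big(n^{v(B)}p^{e(B)}\big)^{v(J)/v(B)}\ge\tau.
\]
As $p\le2c_1\rho$, it follows that $\Phi_B(n,c_0\rho)=\Omega(1)$. By
Theorem~\ref{thm:Ja}, the graph $G(n,c_0\rho)$ contains $B$ with probability
bounded away from $0$. So $B\ram$ would contradict Theorem~\ref{thm:RR}.

Now let $Z=G(n,p)$. By~\ref{it:F3} and Fact~\ref{fact:clean}, the expected
proportion of embeddings that are not boosters for $Z$ is at most
$\alpha/4+o(1)$. By Markov's inequality, at least half of the embeddings are
boosters with probability at least $1-\alpha/2-o(1)$. Moreover, a.a.s.\
$e(Z)\le2c_1M$. Let $W=G(n,\kappa\rho)$ be independent of $Z$. Then $Z\cup W$
is a binomial random graph with edge probability at most $p+\kappa\rho$, and
Proposition~\ref{prop:sprinkle} with $C=2c_1$ gives
\[
\mu_n(p+\kappa\rho)\ge\PP\big(Z\cup W\ram\big)\ge1-\alpha/2-o(1).
\]
For large $n$ this contradicts~\eqref{eq:coarse}.
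\end{proof}

\section{Proof of Lemma~\ref{lem:cover}}\label{sec:cover}

Once all vertices of $B$ except the ends of one edge are placed, every other
edge constrains at most one of these two ends. This observation is familiar
from the counting lemma for the cut norm (see, e.g.,~\cite{LS06}). Here it
shows that two vertex sets suffice to describe $X$.

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Write $b_j=\{u_j,v_j\}$. Let $\cX$ consist of the graphs
\[
X(j,w,P,Q)=\big\{h(b_j)\colon h\in\Xi\text{ extends }w,\ h(u_j)\in P,
\ h(v_j)\in Q\big\},
\]
where $j\in[\ell]$, where $w$ is a map from $V(B)\smallsetminus b_j$ to $[n]$,
and where $P,Q\subseteq[n]$. Clearly $|\cX|\le\ell n^{v(B)}4^n$.

Given $U_1,\dots,U_\ell$, let $\Xi_j$ be the set of those $h\in\Xi$ with
$h(b_i)\in U_i$ for all $i\le j$. Then $\Xi_0=\Xi$ and $\Xi_\ell=\varnothing$.
Let $j\in[\ell]$ be the least index with $|\Xi_j|<4\beta_{j+1}n^{v(B)}$. Then
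\[
|\Xi_{j-1}|-\frac{|\Xi_j|}{\eta_j}
\ge\Big(4\beta_j-\frac{4\beta_{j+1}}{\eta_j}\Big)n^{v(B)}=2\beta_jn^{v(B)}.
\]
We average over the $n^{v(B)-2}$ maps $w\colon V(B)\smallsetminus b_j\to[n]$.
For one of them, the sets $S\subseteq\Xi_{j-1}$ and $T\subseteq\Xi_j$ of all
members that extend $w$ satisfy $|S|-|T|/\eta_j\ge2\beta_jn^2$. In particular,
\[
|S|\ge2\beta_jn^2\qquad\text{and}\qquad|T|\le\eta_j|S|\le\eta_jn^2.
\]
Let $X=\{h(b_j)\colon h\in S\}$. Every edge of $X$ comes from at most two
members of $S$, and every edge of $X\cap U_j$ comes from a member of $T$. Thus
$e(X)\ge\beta_jn^2$ and $e(X\cap U_j)\le\eta_jn^2$.

It remains to show that $X\in\cX$. Put $P=\{h(u_j)\colon h\in S\}$ and
$Q=\{h(v_j)\colon h\in S\}$, so that $X\subseteq X(j,w,P,Q)$. Conversely,
suppose that $h\in\Xi$ extends $w$ and that $h(u_j)=h'(u_j)$ and
$h(v_j)=h''(v_j)$ for some $h',h''\in S$. For $i<j$ the edge $b_i$ misses $u_j$
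or~$v_j$. Hence $h(b_i)$ equals $h'(b_i)$ or $h''(b_i)$, and so it lies in
$U_i$. Therefore $h\in S$, and $X=X(j,w,P,Q)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:both}}\label{sec:both}

Fix an edge $a$ of $F$ such that $F-a$ is bipartite. We build a graph $H$ from
a central copy $F_0$ of $F$. To each edge $f$ of $F_0$ we attach a further
copy $F_f$ of $F$, in which $f$ plays the role of $a$ and all other vertices
are new. The edges of $H$ outside $F_0$ are called \emph{outer}. For $F=K_3$
they form a hexagon. The graph $H$ is a two-colour \emph{constellation} in the
sense of~\cite{FKSS}.

\begin{fact}\label{fact:H}
The graph $H$ has the following properties.
\begin{enumerate}[label=\upshape(H\arabic*)]
\item\label{it:H1} Every $F$-free colouring of $H$ uses both colours on the
outer edges.
\item\label{it:H2} The outer edges form a bipartite graph.
\item\label{it:H3} $\Phi_H(n,\rho)\ge M$.
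\end{enumerate}
\end{fact}

\begin{proof}
If all outer edges are blue, say, then $F_f$ forces each edge $f$ of $F_0$ to
be red, and $F_0$ is monochromatic. This proves~\ref{it:H1}.

For~\ref{it:H2}, fix a bipartition of $F-a$. If the ends of $a$ lie in the same
class, put all vertices of $F_0$ into one class. If not, then $F$ is
bipartite, and we start from a bipartition of~$F_0$. In both cases the
assignment extends to a bipartition of each $F_f-f$.

By~\eqref{eq:g}, property~\ref{it:H3} follows if $g(J)\ge0$ for all
$J\subseteq H$ with $e(J)\ge1$. The graph $F$ has this property, so it suffices
to show that it is preserved when two graphs $H_1$ and $H_2$ are glued along
an edge. Let $J\subseteq H_1\cup H_2$ have an edge. We may assume that $J$ is
induced, since adding edges decreases $g$. Put $J_i=J\cap H_i$. If $J_2$ has no
edge, then $g(J)\ge g(J_1)\ge0$, and likewise with the indices exchanged.
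Otherwise, if $J_1$ and $J_2$ share $x$ vertices and $y$ edges, then
\[
g(J)=g(J_1)+g(J_2)+(2-x)-\frac{1-y}{m_2(F)}.
\]
Either $(x,y)=(2,1)$, or $x\le1$ and $y=0$. As $m_2(F)>1$, we get $g(J)\ge0$ in
both cases.
\end{proof}

The proof below combines the counting argument of K\H{o}v\'ari, S\'os, and
Tur\'an~\cite{KST54} with Janson's inequality. Its last step is a version of
the robustness argument of R\"odl and Ruci\'nski
(cf.~\cite{RR95} and~\cite[Lemma~2.52]{JLR00}).

\begin{proof}[Proof of Lemma~\ref{lem:both}]
Call a copy of $H$ in $K_n$ \emph{anchored} if it is the image of an embedding
that sends all outer edges into $X$. By~\ref{it:H2}, the outer edges lie in a
complete bipartite graph $K_{s,t}$ on $V(H)$. Two applications of Jensen's
inequality show that the number of homomorphisms from $K_{s,t}$ to $X$ is
\[
\sum_{x_1,\dots,x_s\in[n]}\big|N_X(x_1)\cap\dots\cap N_X(x_s)\big|^t
\ge n^s\Big(n^{-s}\sum_{y\in[n]}\deg_X(y)^s\Big)^{t}
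\ge(2\beta)^{st}n^{s+t}.
\]
Only $O(n^{s+t-1})$ of them are not injective. So for large $n$ there are at
least $\xi n^{v(H)}$ anchored copies, where $\xi=\xi(F,\beta)>0$.
By~\ref{it:H3} we have $\Phi_H(n,\kappa\rho/2)\ge\min\{1,\kappa/2\}^{e(H)}M$.
Hence Theorem~\ref{thm:Ja} gives $\delta=\delta(F,\beta,\kappa)>0$ such that
\begin{equation}\label{eq:janson}
\PP\big(G(n,\kappa\rho/2)\text{ contains no anchored copy}\big)
\le\exp(-2\delta M).
\end{equation}

Let $\cE$ be the event that $W=G(n,\kappa\rho)$ has an $F$-free colouring in
which some colour appears on at most $\delta M$ edges of $W\cap X$.
By~\ref{it:H1}, these edges meet every anchored copy in $W$. Now delete each
edge of $W$ independently with probability $1/2$. The result is distributed as
$G(n,\kappa\rho/2)$. For every $W\in\cE$, all anchored copies are destroyed
with probability at least $2^{-\delta M}$. Comparing with~\eqref{eq:janson}, we
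conclude that
\[
\PP(\cE)\le2^{\delta M}\exp(-2\delta M)\le\exp(-\delta M).\qedhere
\]
\end{proof}

\section{Concluding remarks}

\subsection{More general graphs and more colours}
Near-bipartiteness entered the proof only through~\ref{it:H2}. The restriction
to two colours was used in~\ref{it:H1}, where forbidding one colour forces the
other. The argument as given therefore does not recover the results
of~\cite{FKSS} on larger cliques and on more colours. Lemma~\ref{lem:cover}
depends on neither assumption, and it would be interesting to know whether it
can replace the containers in those cases too.

\subsection{The threshold constant}
Like the earlier proofs, this one compares different values of $p$ for the
same $n$. It does not show that $c(n)$ converges. For $F=K_3$ this question
was raised in~\cite{FRRT06} and is listed as open
in~\cite[Problem~2.4]{Co26}.

\begin{thebibliography}{99}

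\bibitem{BMS15}
J.~Balogh, R.~Morris, and W.~Samotij,
\emph{Independent sets in hypergraphs},
J. Amer. Math. Soc. \textbf{28} (2015), 669--709.

\bibitem{Co26}
D.~Conlon,
\emph{Combinatorial theorems relative to sparse sets},
arXiv:2608.01525 (2026).

\bibitem{CGSS14}
D.~Conlon, W.~T.~Gowers, W.~Samotij, and M.~Schacht,
\emph{On the K\L R conjecture in random graphs},
Israel J. Math. \textbf{203} (2014), 535--580.

\bibitem{Fr99}
E.~Friedgut,
\emph{Sharp thresholds of graph properties, and the $k$-sat problem},
with an appendix by J.~Bourgain,
J. Amer. Math. Soc. \textbf{12} (1999), 1017--1054.

\bibitem{FHPS16}
E.~Friedgut, H.~H\`an, Y.~Person, and M.~Schacht,
\emph{A sharp threshold for van der Waerden's theorem in random subsets},
Discrete Anal. (2016), arXiv:1512.05921.

\bibitem{FK00}
E.~Friedgut and M.~Krivelevich,
\emph{Sharp thresholds for certain Ramsey properties of random graphs},
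Random Structures Algorithms \textbf{17} (2000), 1--19.

\bibitem{FKSS}
E.~Friedgut, E.~Kuperwasser, W.~Samotij, and M.~Schacht,
\emph{Sharp thresholds for Ramsey properties},
arXiv:2207.13982 (2022).

\bibitem{FRRT06}
E.~Friedgut, V.~R\"odl, A.~Ruci\'nski, and P.~Tetali,
\emph{A sharp threshold for random graphs with a monochromatic triangle in
every edge coloring},
Mem. Amer. Math. Soc. \textbf{179} (2006), no.~845.

\bibitem{JLR00}
S.~Janson, T.~\L uczak, and A.~Ruci\'nski,
\emph{Random graphs},
Wiley-Interscience, New York, 2000.

\bibitem{KST54}
T.~K\H{o}v\'ari, V.~T.~S\'os, and P.~Tur\'an,
\emph{On a problem of K.~Zarankiewicz},
Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{LS06}
L.~Lov\'asz and B.~Szegedy,
\emph{Limits of dense graph sequences},
J. Combin. Theory Ser. B \textbf{96} (2006), 933--957.

\bibitem{RR93}
V.~R\"odl and A.~Ruci\'nski,
\emph{Lower bounds on probability thresholds for Ramsey properties},
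Combinatorics, Paul Erd\H{o}s is eighty, Vol.~1,
J\'anos Bolyai Math. Soc., Budapest, 1993, pp.~317--346.

\bibitem{RR95}
V.~R\"odl and A.~Ruci\'nski,
\emph{Threshold functions for Ramsey properties},
J. Amer. Math. Soc. \textbf{8} (1995), 917--942.

\bibitem{ST15}
D.~Saxton and A.~Thomason,
\emph{Hypergraph containers},
Invent. Math. \textbf{201} (2015), 925--992.

\bibitem{SS18}
M.~Schacht and F.~Schulenburg,
\emph{Sharp thresholds for Ramsey properties of strictly balanced nearly
bipartite graphs},
Random Structures Algorithms \textbf{52} (2018), 3--40; arXiv:1602.02501.

\end{thebibliography}

\end{document}
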